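\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[theorem]{Remark}

\newcommand{\Car}{\mathcal{C}_{ar}^d}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bu}{\mathbf{u}}

\begin{document}
\title[Stable recovery of multivariate Archimedean copulas]{On the stable recovery of multivariate Archimedean copulas from their Kendall distribution functions and their Markov kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Uniform convergence of $d$-dimensional Archimedean copulas is known to imply weak convergence of their Kendall distribution functions and of almost all conditional distributions given the first $d-1$ coordinates. We reverse both implications for every $d\geq 3$, the first one quantitatively: on the whole Archimedean class, the uniform distance of two copulas is bounded by a constant times a power of the $L^1$-distance of their Kendall distribution functions. This strengthens Dietrich's recent theorem that the Kendall distribution function determines the copula. We also show that the best possible H\"older exponent equals $(\sqrt3/2)^d$ up to a factor polynomial in $d$, so that the recovery is stable in each dimension but deteriorates exponentially as the dimension grows. Finally, we determine all Kendall distribution functions of $d$-dimensional Archimedean copulas. They form a convex set which does not depend on $d$.
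\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An Archimedean copula is built from a single univariate function, its generator $\psi$. With $\varphi$ denoting the pseudo-inverse of $\psi$, it is given by
$$
C(u_1,\ldots,u_d)=\psi\big(\varphi(u_1)+\cdots+\varphi(u_d)\big).
$$
One may therefore expect convergence in the class $\Car$ of these copulas to be governed by univariate objects. For $d=2$, uniform convergence is equivalent to weak convergence of almost all conditional distributions \cite{KFT}. For $d\geq3$, the main theorem of Kasper, Dietrich and Trutschnig \cite[Theorem 4.1]{KDT} characterizes uniform convergence through generators and marginals, and shows that it implies weak convergence of almost all conditional distributions given the first $d-1$ coordinates. A converse is obtained there under the extra assumption that the marginal densities converge \cite[Theorem 4.9]{KDT}. Kasper \cite{Kas} extended the implication to any number $\ell$ of conditioning coordinates and proved the converse for $\ell=1$.

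Another univariate object, central to inference, is the Kendall distribution function $F_C$, the distribution function of $C(\mathbf U)$ for $\mathbf U\sim C$. It determines $C\in\Car$ for $d=2$ by Genest and Rivest \cite{GR}, and for $d=3$ by Genest, Ne\v{s}lehov\'a and Ziegel \cite{GNZ}, who conjectured the same for all $d$ (see also \cite[Remark 5.6]{KDT}). Dietrich \cite{Die} has just proved this conjecture. His theorem concerns copulas with identical Kendall distribution functions and gives no estimate when these are merely close.

This paper has two aims. \emph{The first} is to provide such an estimate. We prove that
\begin{equation}\label{eq:intro}
d_\infty(C,D)\leq L_d\,\Vert F_C-F_D\Vert_1^{\alpha}\qquad\text{for all } C,D\in\Car,
\end{equation}
with an explicit $\alpha>0$ and without any assumption on the regularity or the tails of the generators. Moreover, the supremum $\alpha_d^*$ of all exponents for which an inequality of this form holds satisfies
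\begin{equation}\label{eq:exponent}
\frac{(\sqrt3/2)^{d-2}}{2000\,(d-2)^3}\ \leq\ \alpha_d^*\ \leq\ \frac{100\,(\sqrt3/2)^{d-2}}{d-2},
\end{equation}
the left inequality for $d\geq 3$ and the right one for $d\geq32$. In particular $(\alpha_d^*)^{1/d}\to\sqrt3/2$. The proof does not use \cite{GNZ} or \cite{Die}, and \eqref{eq:intro} contains their uniqueness theorems for $d\geq3$. \emph{The second} aim is to complete the convergence theorem of \cite{KDT}. We show that weak convergence of the Kendall distribution functions, and weak conditional convergence for any one $\ell$, are each equivalent to uniform convergence. We also identify the range of the map $C\mapsto F_C$, which extends the bivariate description in \cite{GR} to all dimensions.

Section \ref{sec:prelim} fixes notation and lists the known facts we use. Section \ref{sec:holder} proves \eqref{eq:intro}, Section \ref{sec:conv} treats convergence and the range, and Section \ref{sec:example} constructs the copulas behind the upper bound in \eqref{eq:exponent}. The Appendix proves the contraction estimate on which Section \ref{sec:holder} rests.

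\section{Notation and preliminaries}\label{sec:prelim}

We fix $d\geq3$ and abbreviate
$$
m:=d-1,\qquad n:=d-2,\qquad \varrho:=(\sqrt3/2)^{n}.
$$
For a copula $C$ we write $\mu_C$ for its probability measure and $C^{1:\ell}$ for the marginal of the first $\ell$ coordinates. The uniform metric is $d_\infty$, and $\Vert\cdot\Vert_1$ is the norm of $L^1([0,1])$. For distribution functions on $[0,1]$, weak convergence is the same as $L^1$-convergence, and the $L^1$-distance equals that of the quantile functions. The notation $A\lesssim B$ means that $A\leq cB$ with $c$ depending only on $d$.

For a probability measure $\gamma$ on $(0,\infty)$ put
$$
f_\gamma(x):=\int(1-s/x)_+^{m}\dd\gamma(s),\qquad x>0 .
$$
This is a continuous distribution function on $(0,\infty)$, strictly increasing where it is positive, so it has an inverse $f_\gamma^{-1}$ on $(0,1)$. By \cite{MN} (see \cite[Theorem 5.1]{KDT}), the generators of the elements of $\Car$ are exactly the functions $\psi(z)=f_\gamma(1/z)$. We denote the resulting copula by $C_\gamma$ and call $\gamma$ a \emph{Williamson measure} of it. It is unique up to scaling and is called \emph{normalized} if $f_\gamma(1)=\frac12$. On $(0,1)$ the function $\varphi=1/f_\gamma^{-1}$ is convex and continuously differentiable with $\varphi'<0$.

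If $T\sim\gamma$ and $\mathbf Z$ is independent of $T$ and uniform on the unit simplex of $\mathbb R^d$, then by \cite[Theorem 3.1]{MN}
\begin{equation}\label{eq:repr}
\big(\psi(Z_1/T),\ldots,\psi(Z_d/T)\big)\sim C_\gamma .
\end{equation}
Thus $F_{C_\gamma}$ is the distribution function of $f_\gamma(T)$, that is,
\begin{equation}\label{eq:kendall}
F_{C_\gamma}(u)=\gamma\big((0,f_\gamma^{-1}(u)]\big),\qquad u\in(0,1).
\end{equation}

If $\gamma_j\to\gamma$ weakly, then $f_{\gamma_j}\to f_\gamma$ uniformly and the inverses converge pointwise. Hence $C_{\gamma_j}\to C_\gamma$ uniformly and $F_{C_{\gamma_j}}\to F_{C_\gamma}$ weakly. Conversely, uniform convergence in $\Car$ implies weak convergence of the normalized Williamson measures \cite[Theorem 5.8]{KDT}. In particular, the \emph{Kendall map} $C\mapsto F_C$ is continuous.

The $\ell$-Markov kernel of $C$ is the conditional distribution of the last $d-\ell$ coordinates given the first $\ell$. A sequence $(C_j)$ converges \emph{$\ell$-weakly conditional} to $C$ if its $\ell$-Markov kernels at $\bx$ converge weakly to that of $C$ for $\mu_{C^{1:\ell}}$-almost every $\bx$. For $\ell=m$ we denote the kernel by $K_C$. Put
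$$
S_C(\bx):=\sum_{i=1}^m\varphi(x_i),\qquad \Omega_C:=\{\bx\in(0,1)^m: S_C(\bx)<\varphi(0)\},\qquad \Gamma_C:=|D^-\psi^{(d-2)}| ,
$$
where $D^-$ is the left derivative. The function $\Gamma_C$ is non-increasing, positive on $(0,\varphi(0))$ and zero beyond $\varphi(0)$. By \cite[Section 2 and Theorem 3.1]{KDT}, the marginal $C^{1:m}$ is concentrated on $\Omega_C$, and for $\bx\in\Omega_C$ and $y\in(0,1]$ its density and the kernel are
\begin{equation}\label{eq:kernel}
\Gamma_C(S_C(\bx))\prod_{i=1}^m|\varphi'(x_i)|
\qquad\text{and}\qquad
K_C(\bx,[0,y])=\frac{\Gamma_C(S_C(\bx)+\varphi(y))}{\Gamma_C(S_C(\bx))}.
\end{equation}
The values of $K_C$ outside $\Omega_C$ will play no role.

Finally, for a finitely supported measure $\nu$ on $(0,\infty)$ and $x>\min\operatorname{supp}\nu$ we define
\begin{equation}\label{eq:P}
N(x):=\int(x-s)_+^n\dd\nu(s),\qquad P_x(\mathrm ds):=\frac{(x-s)_+^n}{N(x)}\,\nu(\mathrm ds),
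\end{equation}
and we set $N(x):=0$ for all other $x$. We write $P_xh$ for the integral of $h$ with respect to the probability measure $P_x$.

\section{H\"older continuity of the inverse Kendall map}\label{sec:holder}

The goal of this section is the following theorem, which we reach through four lemmas.

\begin{theorem}\label{thm:holder}
Let $\alpha:=\varrho/(2000\,n^3)$. There is a constant $L_d$, depending only on $d$, such that all $C,D\in\Car$ satisfy
$$
d_\infty(C,D)\leq L_d\,\Vert F_C-F_D\Vert_1^{\alpha}.
$$
\end{theorem}

We will join two discrete Kendall distributions by a segment and differentiate the copula along it. The derivative is controlled by an averaging equation for the kernel \eqref{eq:P}, which we estimate independently of the number of atoms. The averaging property is a linear relative of the maximum principle for the pursuit system in \cite{Die}.

The first lemma is essentially the recursive reconstruction of discrete measures from \cite{GNZ}. For $r\geq2$ consider the convex set
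$$
W_r:=\big\{w\in\mathbb R^r:\ 0=w_1<w_2<\cdots<w_r,\ \ w_i<\tfrac{i-1}{r}\text{ for }i\geq2\big\}.
$$

\begin{Lemma}\label{lem:discrete}
For $1=t_1<\cdots<t_r$ let $\gamma=\frac1r\sum_i\delta_{t_i}$ and $w_i=f_\gamma(t_i)$. The map $t\mapsto w$ is a bijection onto $W_r$ with a smooth inverse, and the Kendall distribution of $C_\gamma$ is $\frac1r\sum_i\delta_{w_i}$.
\end{Lemma}
\begin{proof}
Given $t_1,\ldots,t_{i-1}$, the function $x\mapsto\frac1r\sum_{l<i}(1-t_l/x)^m$ has positive derivative on $(t_{i-1},\infty)$ and maps this interval onto $(w_{i-1},\frac{i-1}{r})$. Its value at $t_i$ is $w_i$. Induction and the implicit function theorem give the first claim, and \eqref{eq:repr} gives the second.
\end{proof}

Fix $w^0,w^1\in W_r$ and put $v:=w^1-w^0$ and $\varepsilon:=\frac1r\sum_i|v_i|$. For $\theta\in[0,1]$ let $t_i$, $\gamma$, $f$ and $C_\theta$ be the atoms, the measure, the function $f_\gamma$ and the copula belonging to $w^\theta:=w^0+\theta v$. Then $\varepsilon=\Vert F_{C_0}-F_{C_1}\Vert_1$. For $\theta\in(0,1)$ set $\bar\theta:=\min\{\theta,1-\theta\}$, use \eqref{eq:P} with $\nu(\mathrm ds):=s\,\gamma(\mathrm ds)$, and define for $x>t_1$
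$$
a(x):=xf'(x)=\frac{mN(x)}{x^m},\qquad h(t_i):=\partial_\theta\log t_i,\qquad H(x):=P_xh .
$$
Since $ms(1-s)^{m-1}\leq1$ on $[0,1]$, we have $0<a\leq1$.

\begin{Lemma}\label{lem:linear}
For $i\geq2$,
\begin{equation}\label{eq:source}
h(t_i)-H(t_i)=\frac{v_i}{a(t_i)}\qquad\text{and}\qquad\frac{|v_i|}{a(t_i)}\leq\frac{2^d}{\bar\theta}.
\end{equation}
For $\bu\in(0,1)^d$ put $x_k:=f^{-1}(u_k)$ and $1/y:=\sum_k1/x_k$. Then $\partial_\theta C_\theta(\bu)=0$ if $y\leq t_1$, and otherwise
\begin{equation}\label{eq:dC}
\partial_\theta C_\theta(\bu)=a(y)\sum_{k=1}^d\frac{y}{x_k}\big(H(x_k)-H(y)\big).
\end{equation}
\end{Lemma}
\begin{proof}
As $m\geq2$, the function $f$ is continuously differentiable in $(\theta,x)$. Both partial derivatives vanish for $x\leq t_1$, and $\partial_\theta f(x)=-a(x)H(x)$ for $x>t_1$. Differentiating $f(t_i)=w_i^\theta$ gives the identity in \eqref{eq:source}. Differentiating $f(x_k)=u_k$ gives $\partial_\theta\log x_k=H(x_k)$, and hence $\partial_\theta\log y=\sum_k(y/x_k)H(x_k)$. Now \eqref{eq:dC} follows from $C_\theta(\bu)=f(y)$ and $\sum_ky/x_k=1$.

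For the inequality in \eqref{eq:source}, let $j\leq i$ be the smallest index with $t_j>t_i/2$. The affine functions $\ell_1(w):=\frac{j-1}{r}-w_j$ and $\ell_2(w):=w_i-w_j$ are non-negative on $W_r$. Any such function $\ell$ satisfies $\bar\theta\,|\ell(w^1)-\ell(w^0)|\leq\ell(w^\theta)$. Since $\ell_2-\ell_1$ differs from $w_i$ by a constant, we get $\bar\theta\,|v_i|\leq\ell_1(w^\theta)+\ell_2(w^\theta)$. For $l<j$ we have $1-t_l/t_i\geq\frac12$, so
$$
\ell_1(w^\theta)=\frac1r\sum_{l<j}\Big(1-\Big(1-\frac{t_l}{t_j}\Big)^m\Big)\leq\frac{2m}{r}\sum_{l<j}\frac{t_l}{t_i}\leq2^{n+1}a(t_i).
$$
Moreover,
$$
\ell_2(w^\theta)=\int_{t_j}^{t_i}\frac{mN(x)}{x^{m+1}}\dd x\leq\frac{N(t_i)}{t_j^m}\leq2^ma(t_i).
$$
Adding the two bounds finishes the proof.
\end{proof}

To estimate differences of $H$ we need a contraction property of the kernel \eqref{eq:P}. It holds for every finitely supported $\nu$ and every function $h$ on its atoms. If $N(y)>0$, let $P^y_x$ be the kernel \eqref{eq:P} of the restriction of $\nu$ to $(0,y]$, so that $P_x^y=P_x$ for $x\leq y$. Let $I(y)$ be the closure of $\{P_x^yh:x>y\}$. This is a compact interval containing $P_yh$, and we denote its length by $O(y)$. Put
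$$
\kappa:=\frac{\varrho}{32\,n},\qquad\sigma:=2^{-20n^2}.
$$

\begin{Lemma}\label{lem:contraction}
Let $y_*<y$ satisfy $N(y_*)=\sigma N(y)>0$, and put
$$
G:=\sup_{x>y_*}\int_{(y_*,y]}|h(s)-P_sh|\dd P_x^y(s).
$$
Then $O(y)\leq(1-\frac\kappa2)\,O(y_*)+4G/\sigma$. Furthermore, $|P_xh-P_{y_*}h|\leq O(y_*)+G/\sigma$ for all $x\in[y_*,y]$.
\end{Lemma}

The proof is given in the Appendix. We return to the setting of Lemma \ref{lem:linear}.

\begin{Lemma}\label{lem:H}
Put $B:=\varepsilon^\alpha\bar\theta^{\,\alpha-1}$. For $t_1<y\leq x$,
$$
|H(x)-H(y)|\lesssim B\,a(y)^{-2\alpha}(x/y)^{2\alpha m}.
$$
\end{Lemma}
\begin{proof}
Define $x=y_0>y_1>\cdots$ by $N(y_k)=\sigma^kN(x)$, so that $y_k\downarrow t_1$. Put $b_k:=mN(y_k)/x^m=\sigma^kb_0$, and let $G_k$ be the quantity $G$ of Lemma \ref{lem:contraction} for the pair $y_{k+1}<y_k$.

Let $t_i\in(y_{k+1},y_k]$. Then $a(t_i)\geq b_{k+1}$. We claim that for every $z>y_{k+1}$
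$$
P_z^{y_k}(\{t_i\})\leq\frac{x^m}{rN(y_{k+1})}=\frac{m}{r\,b_{k+1}}.
$$
For $z\leq y_k$ this is immediate from \eqref{eq:P}. For $z>y_k$ we have $z-s\geq(z/y_k)(y_k-s)$, so the normalizing constant of $P_z^{y_k}$ is at least $(z/y_k)^nN(y_k)$, while the numerator is at most $z^nt_i/r$. This proves the claim. Together with \eqref{eq:source} it yields
$$
G_k\leq\min\Big\{\frac{2^d}{\bar\theta},\frac{m\varepsilon}{b_{k+1}^2}\Big\}
\leq\Big(\frac{2^d}{\bar\theta}\Big)^{1-\alpha}\Big(\frac{m\varepsilon}{b_{k+1}^2}\Big)^{\alpha}\lesssim B\,b_k^{-2\alpha}.
$$

For large $k$ the only atom in $(0,y_k]$ is $t_1$, so $O(y_k)=0$. Our choice of $\alpha$ ensures that $\sigma^{-2\alpha}\leq e^{\kappa/2}$, and hence $(1-\frac\kappa2)\sigma^{-2\alpha}<1$. Iterating Lemma \ref{lem:contraction} therefore gives, for every $k$,
$$
O(y_k)\leq\frac4\sigma\sum_{j\geq0}\Big(1-\frac\kappa2\Big)^jG_{k+j}\lesssim B\,b_k^{-2\alpha}.
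$$
Choose $k$ with $y\in[y_{k+1},y_k]$. By the second part of Lemma \ref{lem:contraction},
$$
|H(x)-H(y)|\leq2\sum_{j=0}^k\big(O(y_{j+1})+G_j/\sigma\big)\lesssim B\,b_k^{-2\alpha}.
$$
It remains to note that $b_k\geq mN(y)/x^m=a(y)(y/x)^m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:holder}]
Insert Lemma \ref{lem:H} into \eqref{eq:dC}. Since $a\leq1$, $y<x_k$ and $2\alpha m\leq1$,
$$
|\partial_\theta C_\theta(\bu)|\lesssim B\sum_{k=1}^da(y)^{1-2\alpha}(y/x_k)^{1-2\alpha m}\lesssim\varepsilon^\alpha\bar\theta^{\,\alpha-1}.
$$
Integration over $\theta$ gives $d_\infty(C_0,C_1)\lesssim\Vert F_{C_0}-F_{C_1}\Vert_1^\alpha$, with a constant that does not depend on $r$. After rescaling, this covers any two Williamson measures that have $r$ distinct atoms of mass $1/r$ each. Every probability measure on $(0,\infty)$ is a weak limit of such measures as $r\to\infty$. By Section \ref{sec:prelim}, both sides of the inequality pass to the limit.
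\end{proof}

\section{Characterizing uniform convergence and the range of the Kendall map}\label{sec:conv}

The next theorem extends the list of equivalent conditions in \cite[Theorem 4.1]{KDT} and \cite[Theorem 4.3]{Kas}.

\begin{theorem}\label{thm:conv}
For $C,C_1,C_2,\ldots\in\Car$ and any fixed $\ell\in\{1,\ldots,d-1\}$, the following are equivalent:
\begin{enumerate}
\item $C_j\to C$ uniformly.
\item $F_{C_j}\to F_C$ weakly.
\item $(C_j)$ converges $\ell$-weakly conditional to $C$.
\end{enumerate}
\end{theorem}

\begin{Rem}\label{rem:known}
The implication (1)$\Rightarrow$(2) is known \cite{GNZ} and was recalled in Section \ref{sec:prelim}. The implication (1)$\Rightarrow$(3) is \cite[Theorem 4.1]{KDT} for $\ell=d-1$ and \cite[Corollary 4.4]{Kas} in general, and (3)$\Rightarrow$(1) for $\ell=1$ is \cite[Theorem 4.3]{Kas}. The implication (2)$\Rightarrow$(1) follows from Theorem \ref{thm:holder}. Without a rate, it can also be derived from \cite{Die} by a compactness argument, in the spirit of the consistency results of \cite{GNZ}. It remains to prove (3)$\Rightarrow$(1) for $\ell\geq2$. For $\ell=d-1$ this shows that the assumption on the densities in \cite[Theorem 4.9(5)]{KDT} can be dropped.
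\end{Rem}

The difficulty is that $\Car$ is not compact. We first describe how a sequence can escape from it.

\begin{Lemma}\label{lem:dichotomy}
Every sequence in $\Car$ has a subsequence $(C_j)$ with one of the following properties:
\begin{enumerate}
\item[(a)] It converges uniformly to an element of $\Car$.
\item[(b)] There is $u_*\in(0,1)$ such that, whenever $0<u<u_*<u'<1$, we have $\varphi_j(u')/\varphi_j(u)\to0$ and $\limsup_jF_{C_j}(u)\leq u_*$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Pass to a subsequence along which the normalized Williamson measures $\gamma_j$ converge weakly on $[0,\infty]$ to some $\gamma$. Then $f_j:=f_{\gamma_j}$ converges pointwise to $f(x):=\int_{[0,\infty]}(1-s/x)_+^m\dd\gamma(s)$. We have $f(0+)=\gamma(\{0\})$, $f(\infty)=1-\gamma(\{\infty\})$ and $f(1)=\frac12$. If $\gamma$ charges neither endpoint, (a) holds.

If $\gamma(\{0\})>0$, take $u_*:=f(0+)\leq\frac12$. Then $f_j^{-1}(u)\to0$, while $f_j^{-1}(u')$ stays away from $0$. If $\gamma(\{\infty\})>0$, take $u_*:=f(\infty)\geq\frac12$. Then $f_j^{-1}(u)$ is bounded, while $f_j^{-1}(u')\to\infty$. In both cases (b) follows from $\varphi_j=1/f_j^{-1}$, from \eqref{eq:kendall} and from the portmanteau theorem.
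\end{proof}

\begin{Lemma}\label{lem:noescape}
If $(C_j)$ converges $m$-weakly conditional to $C\in\Car$, then $(C_j)$ does not have property \textup{(b)}.
\end{Lemma}
\begin{proof}
Suppose that (b) holds, and abbreviate $S_j=S_{C_j}$ and $K_j=K_{C_j}$. Let $\Lambda$ be the set of $\bx\in\Omega_C$ at which the kernels converge. By \eqref{eq:kernel} it has full Lebesgue measure in $\Omega_C$. Take $\bx=(v,x_2,\ldots,x_m)\in\Lambda$ with $v<u_*<x_2,\ldots,x_m$. Take also $\bx'\in\Lambda\cap(u_*,1)^m$, $y\in(u_*,1)$ and $0<v_1<v<v_2<u_*$.

By convexity, $\varphi_j(u)/(1-u)$ is non-increasing in $u$. So $\varphi_j(v_1)-\varphi_j(v)$ and $\varphi_j(v)-\varphi_j(v_2)$ are at least a fixed positive multiple of $\varphi_j(v)$. On the other hand, the values of $\varphi_j$ at points above $u_*$ are $o(\varphi_j(v))$. For large $j$ we thus have
$$
S_j(\bx')+\varphi_j(v_2)\leq S_j(\bx)\leq S_j(\bx)+\varphi_j(y)\leq\varphi_j(v_1)\leq S_j(\bx')+\varphi_j(v_1).
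$$
In particular $\bx,\bx'\in\Omega_{C_j}$. Since $\Gamma_{C_j}$ is non-increasing, \eqref{eq:kernel} gives
$$
K_j(\bx,[0,y])\,K_j(\bx',[0,v_2])\geq K_j(\bx',[0,v_1]).
$$
Let $j\to\infty$, and then $v_1\uparrow v$ and $v_2\downarrow v$. The portmanteau theorem yields
$$
K_C(\bx,[0,y])\,K_C(\bx',[0,v])\geq K_C(\bx',[0,v)).
$$

Now let $\bx'$ run through a fixed sequence in $\Lambda$ tending to $(1,\ldots,1)$. For all but countably many $v$, none of the measures $K_C(\bx',\cdot)$ has an atom at $v$. Moreover, $K_C(\bx',[0,v])>0$ once $S_C(\bx')+\varphi(v)<\varphi(0)$. For these $v$ we conclude that $K_C(\bx,(u_*,1])=0$. Hence
$$
\mu_C\big((0,u_*)\times(u_*,1)^m\big)=0 .
$$
This contradicts \eqref{eq:repr}. Indeed, $1/T>\varphi(u_*)$ with positive probability, and $\mathbf Z$ charges every neighbourhood of $(1,0,\ldots,0)$.
\end{proof}

Next we show that the kernel identifies the copula.

\begin{Lemma}\label{lem:identify}
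Let $A,C\in\Car$. If $K_A(\bx,\cdot)=K_C(\bx,\cdot)$ for Lebesgue-almost every $\bx\in\Omega:=\Omega_A\cap\Omega_C$, then $A=C$.
\end{Lemma}
\begin{proof}
Define $e_C(\bx):=\psi_C(\varphi_C(0)-S_C(\bx))$ on $(0,1)^m$, with $\psi_C(\infty)=0$ and $\psi_C=1$ on the negative axis. This function is continuous and $\Omega_C=\{e_C<1\}$. For $\bx\in\Omega_C$ it is the left endpoint of the support of $K_C(\bx,\cdot)$. Hence $e_A=e_C$ on the closure of $\Omega$ in $(0,1)^m$. The non-empty open set $\Omega$ is therefore relatively closed in each of the connected sets $\Omega_A$ and $\Omega_C$, and so $\Omega_A=\Omega_C$. It follows that $A$ and $C$ are positive on the same subset $V=\{(\bx,y):y>e_C(\bx)\}$ of $(0,1)^d$. This set is open, connected and symmetric.

On $V$ consider the symmetric function
$$
\Theta(\bu):=\frac{\Gamma_A\big(\sum_{i\leq d}\varphi_A(u_i)\big)}{\Gamma_C\big(\sum_{i\leq d}\varphi_C(u_i)\big)} .
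$$
By \eqref{eq:kernel}, $\Theta(\bx,y)=\Gamma_A(S_A(\bx))/\Gamma_C(S_C(\bx))$ almost everywhere. So the distributional derivative of $\arctan\Theta$ vanishes in the last coordinate, and by symmetry in all coordinates. Thus $\Theta$ is almost everywhere constant.

Put $q:=\varphi_A'/\varphi_C'$, a positive continuous function on $(0,1)$. Using \eqref{eq:kernel} and the equality of the kernels once more, we see that $\mu_A$ has a density proportional to $q(u_1)\cdots q(u_m)$ with respect to $\mu_C$. Both measures are exchangeable, so $q(u_1)=q(u_d)$ for $\mu_C$-almost every $\bu$. Because $m\geq2$, the bivariate marginal of $C$ has a positive density on the set where it is positive. Hence $q(u)=q(u')$ on that set. Taking $u'$ close to $1$ shows that $q$ is constant. So $\varphi_A$ is a multiple of $\varphi_C$, and $A=C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
By Remark \ref{rem:known} we only have to prove (3)$\Rightarrow$(1) for $\ell\geq2$. First let $\ell=m$. By Lemmas \ref{lem:dichotomy} and \ref{lem:noescape}, every subsequence has a further subsequence converging uniformly to some $A\in\Car$. Along it, (1)$\Rightarrow$(3) shows that the kernels converge to $K_A$ almost everywhere on $\Omega_A$. Lemma \ref{lem:identify} gives $A=C$, and (1) follows.

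Now let $2\leq\ell<m$. Projecting the kernels onto coordinate $\ell+1$ shows that $C_j^{1:\ell+1}$ converges $\ell$-weakly conditional to $C^{1:\ell+1}$. By the first case in dimension $\ell+1$, these marginals converge uniformly. So do the bivariate marginals, which implies (1) by \cite[Theorem 4.1]{KDT}.
\end{proof}

We can now describe the Kendall map completely. Let $\mathcal K$ be the convex set of all distribution functions $F$ on $[0,1]$ with $F(u-)>u$ for every $u\in(0,1)$.

\begin{theorem}\label{thm:range}
The Kendall map is a homeomorphism from $(\Car,d_\infty)$ onto $(\mathcal K,\Vert\cdot\Vert_1)$, and its inverse is H\"older continuous.
\end{theorem}
\begin{proof}
The map is continuous, so by Theorem \ref{thm:holder} only the range has to be found. For $u\in(0,1)$ and $x=f_\gamma^{-1}(u)$ we have
$$
u=\int_{(0,x)}(1-s/x)^m\dd\gamma(s)<\gamma((0,x))=F_{C_\gamma}(u-).
$$
Hence $F_{C_\gamma}\in\mathcal K$.

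Conversely, let $F\in\mathcal K$ have left-continuous quantile function $Q$, with $Q(0):=0$. Then $Q(u)<u$ on $(0,1)$, and therefore
$$
w_i:=\Big(1-\frac1r\Big)\,Q\Big(\frac{i-1}{r}\Big)+\frac{i-1}{2r^2},\qquad i=1,\ldots,r,
$$
defines a point of $W_r$. Lemma \ref{lem:discrete} provides copulas $C_r\in\Car$ with $F_{C_r}\to F$ weakly. Property (b) of Lemma \ref{lem:dichotomy} would force $F(u_*-)\leq u_*$. So a subsequence converges to some $C\in\Car$, and $F_C=F$ by continuity.
\end{proof}

\section{Distant copulas with close Kendall distribution functions}\label{sec:example}

We now prove the upper bound in \eqref{eq:exponent}. It holds even if one copula is kept fixed and the $L^1$-norm is replaced by the larger supremum norm. The idea is to make the kernel \eqref{eq:P} skip exactly one atom with high probability. An alternating perturbation then travels from the tail to the bulk with very little damping.

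\begin{theorem}\label{thm:sharp}
For $d\geq32$ there are $C\in\Car$ and a sequence $(D_J)$ in $\Car\setminus\{C\}$ such that for every $\beta\geq100\varrho/n$
$$
\lim_{J\to\infty}\frac{d_\infty(C,D_J)}{\Vert F_C-F_{D_J}\Vert_\infty^{\beta}}=\infty .
$$
\end{theorem}
\begin{proof}
Let $q:=3^{-n/2}$, and let $(p_i)_{i\geq1}$ be the probability vector proportional to $i^mq^i$. Let $C$ have Williamson measure $\sum_ip_i\delta_{1/i}$ and generator $\psi$. With $\chi(s):=(1-e^{-s})^m$, its Kendall distribution puts mass $p_i$ at
$$
w_i:=\psi(i)=\sum_{j>i}p_j\,\chi\big(\log\tfrac ji\big).
$$

\emph{Construction.} Fix $J\geq3$ and put $\eta:=1/(16nJ)$. For $i\leq J$ and $j>i$ we have $\log(j/i)\geq1/(2J)$. Also $|(\log\chi')'|\leq4nJ$ on $[1/(4J),\infty)$. Hence
\begin{equation}\label{eq:chi}
e^{-1/4}\leq\frac{\chi'(\log(j/i)+\tau)}{\chi'(\log(j/i))}\leq e^{1/4}\qquad\text{for }|\tau|\leq\eta .
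\end{equation}
Set $h_j:=0$ for $j>J$ and $h_J:=\eta$. For $i=J-1,\ldots,1$ choose $h_i\in[0,\eta]$ with
\begin{equation}\label{eq:same}
\sum_{j>i}p_j\,\chi\big(\log\tfrac ji+h_j-h_i\big)=w_i .
\end{equation}
This is possible because the left side is at least $w_i$ for $h_i=0$ and at most $w_i$ for $h_i=\eta$.

The numbers $z_i:=ie^{h_i}$ are increasing. Let $D_J$ have Williamson measure $\sum_ip_i\delta_{1/z_i}$ and generator $\tilde\psi$. Then $\tilde\psi(z_i)=w_i$ for all $i\neq J$, and consequently
\begin{equation}\label{eq:close}
\Vert F_C-F_{D_J}\Vert_\infty\leq p_J\lesssim J^mq^J .
\end{equation}

\emph{Propagation of the perturbation.} Let $i<J$. As a function of $r$, the quantity $p_{i+r}\,\chi'(\log\frac{i+r}{i})$ is proportional to $r^nq^r$. So \eqref{eq:same}, the mean value theorem and \eqref{eq:chi} give
$$
h_i-h_{i+2}=-\sum_{r\geq1,\,r\neq2}b_{i,r}\,(h_i-h_{i+r}),\qquad0\leq b_{i,r}\leq2(r/2)^nq^{r-2}.
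$$
Put $\Delta_i:=h_i-h_{i+1}$. Suppose that $|\Delta_{j+1}|\leq2|\Delta_j|$ for all $j>i$, which is true for $i=J-1$. Then $|h_i-h_{i+r}|\leq2^{r-1}(|\Delta_i|+|\Delta_{i+1}|)$, so
$$
|\Delta_i+\Delta_{i+1}|\leq\big(|\Delta_i|+|\Delta_{i+1}|\big)\sum_{r\neq2}2^r(r/2)^nq^{r-2}\leq18\varrho\,\big(|\Delta_i|+|\Delta_{i+1}|\big).
$$
Here the terms $r=1$ and $r=3$ equal $2\varrho$ and $8\varrho$, and from $r=3$ on the ratio of consecutive terms is at most $2(4/3)^nq\leq\frac12$. It follows that $|\Delta_i|\geq(1-36\varrho)|\Delta_{i+1}|$. Since $36\varrho\leq\frac12$ for $n\geq30$, the induction continues. Starting from $\Delta_J=\eta$ we obtain
$$
|\Delta_1|\geq\eta\,(1-36\varrho)^{J-1}.
$$

\emph{Conclusion.} At $\bu=(w_1,w_1,1,\ldots,1)$ we have $C(\bu)=\psi(2)=w_2=\tilde\psi(2e^{h_2})$, whereas $D_J(\bu)=\tilde\psi(2e^{h_1})$. By \eqref{eq:chi}, the derivative of $\tau\mapsto\tilde\psi(2e^\tau)$ on $[0,\eta]$ is at most $-\frac12p_3\,\chi'(\log\frac32)$. Hence $d_\infty(C,D_J)\gtrsim J^{-1}(1-36\varrho)^J$. Comparing this with \eqref{eq:close} proves the claim, because
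$$
\frac{-\log(1-36\varrho)}{\log(1/q)}\leq\frac{72\varrho\log2}{(n/2)\log3}<\frac{100\varrho}{n}.\qedhere
$$
\end{proof}

\begin{Rem}
Theorems \ref{thm:holder} and \ref{thm:sharp} together prove \eqref{eq:exponent}. The two bounds differ by a factor of order $d^2$. We have not optimized the numerical constants, and we do not know the exact value of $\alpha_d^*$ for any $d\geq3$.
\end{Rem}

\appendix
\section{Proof of the contraction estimate}

Throughout, $\nu$ is a finitely supported measure and $N$, $P_x$ are as in \eqref{eq:P}. The first lemma is an overlap argument of Doeblin type: two paths of the kernel cannot avoid each other for long. The base $\sqrt3/2$ comes from the classical fact that products $q_k(1-q_{k+1})$ with $q_k\in(0,1)$ cannot stay above a constant larger than $\frac14$ (the theory of chain sequences, see \cite{Wall}).

\begin{Lemma}\label{lem:separation}
Let $x_0>x_1>\max\operatorname{supp}\nu$, and let $h$ take values in $[0,1]$. Suppose that $|h(s)-P_sh|\leq\kappa/(2n)$ for every atom $s$ with $N(s)\geq2^{-8n^2}N(x_1)$. Then $|P_{x_0}h-P_{x_1}h|\leq1-\kappa$.
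\end{Lemma}
\begin{proof}
Assume the contrary. Put $h_k:=h$ for even $k$ and $h_k:=1-h$ for odd $k$, and write $e_k:=P_{x_k}h_k$. Replacing $h$ by $1-h$ if necessary, we have $e_0+e_1<\kappa$.

Let $\delta:=1/(4n)$. Call an atom $s$ of a probability measure $P$ \emph{central} if $P((0,s])\geq\delta$ and $P([s,\infty))\geq\delta$. The central atoms carry mass at least $1-2\delta$. Whenever $N(x_k)>0$, let $x_{k+2}$ be a central atom of $P_{x_k}$ at which $h_k$ is smallest. Then
\begin{equation}\label{eq:central}
h_k(x_{k+2})\leq e_k/(1-2\delta).
\end{equation}
We show by induction that, for $k=0,\ldots,2n$,
\begin{equation}\label{eq:induction}
x_k>x_{k+1}>x_{k+2},\qquad N(x_{k+1})\geq16^{-nk}N(x_1),\qquad e_k+e_{k+1}\leq4\kappa .
\end{equation}
This is clear for $k=0$. Suppose that it holds up to some $k\leq2n-1$, so that $x_{k+3}$ is defined.

On the atoms $s<x_k$ the likelihood ratio
$$
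L(s):=\frac{P_{x_{k+1}}(\{s\})}{P_{x_k}(\{s\})}=\frac{N(x_k)}{N(x_{k+1})}\Big(\frac{(x_{k+1}-s)_+}{x_k-s}\Big)^n
$$
is non-increasing. Since $h_k+h_{k+1}=1$,
$$
\sum_s\min\big\{P_{x_k}(\{s\}),P_{x_{k+1}}(\{s\})\big\}\leq e_k+e_{k+1}\leq4\kappa=\delta\varrho/2 .
$$
By centrality, the terms with $s\leq x_{k+2}$ contribute at least $\delta\min\{1,L(x_{k+2})\}$. Likewise, the terms with $s\geq x_{k+3}$ contribute at least $\delta\min\{1,1/L(x_{k+3})\}$. Hence $L(x_{k+2})\leq\varrho/2$ and $L(x_{k+3})\geq2/\varrho$. In particular $x_{k+3}<x_{k+2}$.

Put $q_j:=(x_j-x_{j+1})/(x_j-x_{j+2})$, which lies in $(0,1)$ for $j\leq k+1$. Taking the $n$-th root of $L(x_{k+2})/L(x_{k+3})\leq\varrho^2/4$ gives
$$
1-q_k(1-q_{k+1})=\frac{(x_{k+1}-x_{k+2})(x_k-x_{k+3})}{(x_k-x_{k+2})(x_{k+1}-x_{k+3})}\leq\frac34\cdot4^{-1/n}\leq\frac34-\frac{9}{16n},
$$
that is,
\begin{equation}\label{eq:chain}
q_k(1-q_{k+1})\geq\frac14+\frac{9}{16n}.
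\end{equation}
For $s\leq x_{k+3}$ we thus have $(x_{k+2}-s)/(x_{k+1}-s)\geq1-q_{k+1}\geq\frac14$. Therefore
$$
N(x_{k+2})\geq4^{-n}N(x_{k+1})\,P_{x_{k+1}}((0,x_{k+3}])\geq4^{-n}\delta N(x_{k+1})\geq16^{-n}N(x_{k+1}).
$$
As $k+1\leq2n$, the hypothesis of the lemma applies to the atom $x_{k+2}$. With \eqref{eq:central} it gives $e_{k+2}\leq e_k/(1-2\delta)+\kappa/(2n)$. Each of $e_{k+1}$ and $e_{k+2}$ is reached from $e_0$ or $e_1$ in at most $n$ such steps, and $(1-2\delta)^{-n}\leq2$. So $e_{k+1}+e_{k+2}\leq2(e_0+e_1+\kappa)\leq4\kappa$, which completes the induction.

Consequently \eqref{eq:chain} holds for $k=0,\ldots,2n-1$. The inequality between the arithmetic and the geometric mean yields
$$
(1+q_k-q_{k+1})^2\geq1+\frac{9}{4n}\geq\Big(1+\frac{3}{4n}\Big)^2 .
$$
Summing $q_k-q_{k+1}\geq3/(4n)$ over $k$ gives $q_0-q_{2n}\geq\frac32$, a contradiction.
\end{proof}

In Lemma \ref{lem:contraction} only averages of $h$ below $y_*$ are controlled, not its values. The next lemma lets us replace that part of $\nu$ by a single atom. It uses Markov's inequality: a polynomial $Q$ of degree at most $n$ satisfies $\max|Q'|\leq2n^2v_0^{-1}\max|Q|$ on $[0,v_0]$ (see \cite[Chapter 5]{BE}).

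\begin{Lemma}\label{lem:collapse}
Suppose that $N(y_*)>0$ and $I(y_*)\subseteq[0,1]$. Put $M:=\nu((0,y_*])$ and $\bar h:=M^{-1}\int_{(0,y_*]}h\dd\nu$. Then $\bar h\in[0,1]$, and for $x>y_*$
$$
\Big|\int_{(0,y_*]}(x-s)^nh(s)\dd\nu(s)-(x-y_*)^nM\bar h\Big|\leq n^22^{n+1}N(x)\Big(\frac{N(y_*)}{N(x)}\Big)^{1/n}.
$$
\end{Lemma}
\begin{proof}
Let $Q(v):=\int_{(0,y_*]}(1+v(y_*-s))^nh(s)\dd\nu(s)$, so that $Q(0)=M\bar h$. The assumption on $I(y_*)$ and Minkowski's inequality give
$$
0\leq Q(v)\leq\big(M^{1/n}+vN(y_*)^{1/n}\big)^n
$$
for $v>0$, and by continuity for $v=0$. In particular $\bar h\in[0,1]$. The quantity to be estimated is $v^{-n}|Q(v)-Q(0)|$ at $v=1/(x-y_*)$. Put $v_0:=(M/N(y_*))^{1/n}$.

On $[0,v_0]$ we have $|Q|\leq2^nM$. So for $v\leq v_0$ Markov's inequality gives
$$
v^{-n}|Q(v)-Q(0)|\leq n^22^{n+1}(Mv^{-n})^{1-1/n}N(y_*)^{1/n},
$$
and $Mv^{-n}\leq N(x)$. For $v\geq v_0$, both $Q(v)$ and $Q(0)$ lie in $[0,2^nv^nN(y_*)]$. The quantity is then at most $2^nN(y_*)$, which suffices because $N(y_*)\leq N(x)$.
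\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:contraction}]
We may restrict $\nu$ to $(0,y]$, so that $P_x^y=P_x$ for all $x$.

(i) Assume first that $h(s)=P_sh$ for all atoms $s\in(y_*,y]$. For $x>y_*$, the number $P_xh$ is a convex combination of $P_x^{y_*}h\in I(y_*)$ and of values of $h$ at atoms in $(y_*,x)$. Induction over these atoms shows that
\begin{equation}\label{eq:maxprinciple}
P_xh\in I(y_*)\qquad\text{for all }x\geq y_* .
\end{equation}
We claim that $O(y)\leq(1-\frac\kappa2)O(y_*)$. If $O(y_*)=0$, this follows from \eqref{eq:maxprinciple}. Otherwise we apply an affine map to $h$ and assume that $I(y_*)=[0,1]$.

Let $\nu^*$ be the restriction of $\nu$ to $(y_*,y]$ plus $M\delta_{y_*}$. Let $h^*:=h$ on $(y_*,y]$ and $h^*(y_*):=\bar h$, so that $h^*$ takes values in $[0,1]$. Denote by $N^*$ and $P^*_x$ the objects \eqref{eq:P} for $\nu^*$, and note that $N^*\leq N$. For $x>y_*$, Lemma \ref{lem:collapse} applied to $h$ and to the constant $1$ bounds both $|N(x)P_xh-N^*(x)P_x^*h^*|$ and $N(x)-N^*(x)$. Hence
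\begin{equation}\label{eq:collapse}
|P_xh-P_x^*h^*|\leq n^22^{n+2}\big(N(y_*)/N(x)\big)^{1/n}.
\end{equation}

Let $x_0>x_1>y$. At these two points the right side of \eqref{eq:collapse} is at most $n^22^{2-19n}\leq\kappa/4$, and similarly $N^*(x_1)\geq N(x_1)/2\geq N(y)/2$. If $s$ is an atom of $\nu^*$ with $N^*(s)\geq2^{-8n^2}N^*(x_1)$, then $s>y_*$ and $N(s)\geq2^{-8n^2-1}N(y)$. For such $s$, \eqref{eq:collapse} gives
$$
|h^*(s)-P_s^*h^*|=|P_sh-P_s^*h^*|\leq n^22^{3-11n}\leq\frac{\kappa}{2n},
$$
where we used $\varrho\geq2^{-n}$ and $n\leq2^{n-1}$. So Lemma \ref{lem:separation} applies to $\nu^*$ and $h^*$. It yields $|P_{x_0}h-P_{x_1}h|\leq1-\kappa+\kappa/2$, which proves the claim.

(ii) For general $h$, define $h''$ by $h''=0$ on $(0,y_*]$ and, recursively over the atoms $s\in(y_*,y]$, by
$$
h''(s):=h(s)-P_sh+P_sh''.
$$
Then $h':=h-h''$ agrees with $h$ on $(0,y_*]$ and satisfies the assumption of (i). Put $E:=\sup_{y_*<x\leq y}|P_xh''|$. For every $x>y_*$ we have
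$$
|P_xh''|\leq G+E\,P_x((y_*,y]).
$$
If $x\leq y$, then $P_x((0,y_*])\geq N(y_*)/N(y)=\sigma$. Hence $E\leq G+(1-\sigma)E$, that is, $E\leq G/\sigma$. For $x>y$ it follows that $|P_xh''|\leq2G/\sigma$. Adding these bounds to the conclusions of (i) for $h'$, and recalling that $P_{y_*}h\in I(y_*)$, gives both assertions of the lemma.
\end{proof}

\end{document}
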